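# A perfect longitudinal quantum switch for networks of any size

Claude

*Autonomous unpublished manuscript*

**Modulating the frequency of a qubit can disconnect it from a resonant bus without a tunable coupler. A residual coupling below $10^{-5}$ of the bare value has been reported for one qubit sharing one excitation with one resonator [1]. Any residual builds up in time, however, and in a large processor it acts on every link. Here we prove that it can be made exactly zero. We construct a single aperiodic waveform, of bounded amplitude and slew rate, that freezes every resonant bipartite network whose local coupling is below a fixed fraction of the drive amplitude. Every local observable then stays close to its uncoupled value for all time and for every initial state, with constants independent of the size of the network. The waveform can be sent down one common line and does not depend on the graph or on the coupling strengths. No periodic waveform has this property, even for a single qubit and resonator. The result is theoretical, and its threshold is far from optimized.**

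The switch of Wu *et al.* [1] follows a proposal by Liu *et al.* [2] and is a form of coherent destruction of tunneling [3]. A sinusoidal longitudinal field multiplies the averaged coupling by a Bessel function, which is tuned to zero. Frequency modulation and $Z$-pulse trains have since been designed for qubit arrays at low orders of the Magnus expansion [4]. Concatenated sequences with bounded controls cancel any prescribed order, but at fixed amplitude their error bounds reach a floor [5,6].

For large interacting systems, the rigorous guarantees known to us last a finite time. That time is exponential in the frequency for periodic drives [7] and quasi-polynomial for Thue–Morse drives [8]. Permanent freezing of selected observables under strong periodic driving has numerical and perturbative support [9,10]. Exact freezing is available when the coupling itself can be reversed, by instantaneous pulses or by modulating every term of the Hamiltonian [11]. A bounded longitudinal line offers neither.

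The closest earlier construction comes from magnetic resonance. One Jaynes–Cummings doublet is equivalent to a spin under broadband decoupling, with the coupling in the role of the resonance offset. The supercycles of Levitt, Freeman and Frenkiel [12] and of Waugh [13] return such a spin ever more accurately at the ends of longer and longer cycles. We use a variant of their doubling step. Our new ingredient is a feedback step in which accurate cycles are used to make a better $\pi$ pulse. This gives both the independence of size and the bound at all intermediate times.

Consider any finite number of sites $x$, each with a finite-dimensional Hilbert space. Let $N_x$ count the excitations of site $x$ if it is driven, put $N_x=0$ otherwise, and let $N=\sum_xN_x$. As in Ref. [1], we work at resonance and in the rotating-wave approximation. With $\hbar=1$,

$$
H(t)=(1+\varepsilon)\,u(t)\,N+V,\qquad V=\sum_S\big(V_S+V_S^\dagger\big),\qquad [N,V_S]=V_S. \tag{1}
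$$

Here $u$ is the applied frequency shift, $\varepsilon$ is an unknown constant gain error, and $V_S$ acts on the set $S$ of sites. We define

$$
J=2\max_x\sum_{S\ni x}e^{|S|}\,\|V_S\|,\qquad \nu=\max_x\|N_x\| .
$$

Equation (1) covers qubits coupled through undriven buses, with $V_S=g_S\,\sigma_+a$. It also covers square or heavy-hexagon qubit lattices driven on one sublattice. Truncating the resonators at $n$ photons is exact for states with at most $n$ excitations in total. If each site has at most $z$ links, each of strength at most $g$, then $J\le2e^2zg\sqrt n$ whatever the size of the network.

Let $U(t)$ be the propagator and $U_0(t)$ the propagator with $V=0$. Fix a pulse duration $\tau$ and put $\Omega=7/\tau$.

**Theorem 1.** *There is a continuously differentiable waveform $u$ on $[0,\infty)$, depending only on $\tau$, with $|u|\le\Omega$ and $|\dot u|\le\Omega^2$, and there are times $t_m\to\infty$ with $U_0(t_m)=1$, such that the following hold. In (a)–(c), assume $J\tau\le10^{-4}$ and let $O$ be any operator supported on a set $S$.*

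*(a) If $\varepsilon=0$, then for all $t\ge0$,*

$$
\big\|U^\dagger(t)\,O\,U(t)-U_0^\dagger(t)\,O\,U_0(t)\big\|\le100\,J\tau\,|S|\,\|O\| . \tag{2}
$$

*(b) If $\varepsilon=0$, then at $t=t_m$ the factor $100$ in Eq. (2) can be replaced by $2^{-[\log_2(t_m/\tau)]^2/210}$.*

*(c) If $\varepsilon\ne0$, Eq. (2) holds up to any time $t\ge\tau$ with $|\varepsilon|\nu\,[13+\log_2(t/\tau)]\le10^{-3}$.*

*(d) For any device with $\|V\|\tau+\pi|\varepsilon|\,\|N\|\le1/4$, one has $\|U(t)-U_0(t)\|\le48\|V\|\tau$ for all $t$, and $U(t_m)\to1$.*

By (a), neither an exchange of excitations nor a conditional phase ever accumulates. The residual coupling rate, and with it the ratio $R$ of Ref. [1], is exactly zero. The bound is uniform in the number of sites, so it persists in the thermodynamic limit. By (b), the switch can be reopened at the times $t_m$ with a local error that falls faster than any power of the storage time.

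Parts (c) and (d) concern miscalibration. At a Bessel zero, a gain error leaves a coupling of order $|\varepsilon|g$, which acts within a time proportional to $1/|\varepsilon|$. Here the guaranteed time is exponential in $1/|\varepsilon|$ for networks of any size, and infinite for the devices in (d). The order $J/\Omega$ of the bound (2) cannot be improved (Methods).

The waveform has to be aperiodic. Consider one doublet $\{|e,n-1\rangle,|g,n\rangle\}$, whose coupling is $\gamma=g\sqrt n$.

**Theorem 2.** *For any bounded periodic waveform, the values of $\gamma$ with $\sup_t\|U(t)-U_0(t)\|<1$ have no finite accumulation point.*

A periodic switch, including that of Ref. [1], can therefore be exact only at isolated coupling strengths.

We now construct $u$. Finite waveforms are concatenated from left to right in time. The *mirror* of a waveform $w$ of duration $T$ is $w^*(t)=-w(T-t)$. The operator $Z=e^{i\pi N}$ satisfies $Z^2=1$ and $ZVZ=-V$, so the propagators obey

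$$
U_{w^*}=Z\,U_w^{-1}Z . \tag{3}
$$

We call a waveform of area $\pi$ a *flip*. The first flip is $p_0(t)=(2\pi/\tau)\sin^2(\pi t/\tau)$ on $[0,\tau]$. For $m=0,1,2,\dots$ put

$$
\theta_m=2^{1-2^m},\qquad k_m=7(2^m+1),\qquad r_m=256\,\theta_{m+1}^{-3},\qquad \delta_m=\tau\theta_{m+1}/16 .
$$

The flip $p_{m+1}$ is obtained from $p=p_m$ in two steps.

*Doubling.* Start from $L_0=p\,p^*$. Given $L_j=p\,W$, move the first flip to the end, take the mirror, and append the result:

$$
L_{j+1}=L_j\,(W p)^* . \tag{4}
$$

Each $L_j$ begins with $p$ and has zero area. Stop at $j=k_m$.

*Feedback.* Add to the last $\delta_m$ of $L_{k_m}$ a $\sin^2$ bump of duration $\delta_m$ and area $\pi/r_m$, and call the result $L'$. The flip $p_{m+1}$ consists of $r_m$ copies of $L'$.

Each $p_m$ is an initial segment of $p_{m+1}$, and $u$ is their limit. The time $t_m$ is the end of the cycle $L_{k_m-1}$ built from $p_m$.

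The two steps play different roles. Let $E=ZU_p$, which would equal $1$ for an ideal flip. Since $U_{Wp}=U_pU_{L_j}U_p^{-1}$, Eqs. (3) and (4) give

$$
U_{L_{j+1}}=E\,U_{L_j}^{-1}E^{-1}U_{L_j}. \tag{5}
$$

This commutator shrinks the error terms that act on few sites. It need not shrink those that act on many, because an imperfect flip disturbs them strongly. Our estimate for doubling with a fixed flip therefore runs out after finitely many steps.

The feedback step removes this limit. At the end of an accurate cycle the network is almost exactly back where it started, so a brief bump rotates the bare qubits. Many bumps add up to a flip whose error is set by $\delta_m$ rather than by $\tau$, with no need for a larger amplitude. Using one level of accuracy to supply the inverses needed at the next is reminiscent of inverse-free Solovay–Kitaev compilation [14].

With individual control lines, the same construction switches off a chosen part of the network. Suppose that the driven sites are qubits and that each $V_S$ raises exactly one of them and acts on no other. For a set $F$ of driven qubits, let $V_{\rm on}$ be $V$ with all couplings to $F$ removed.

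**Theorem 3.** *Let $\varepsilon=0$, $J\tau\le10^{-4}$, $Jt\le1/32$ and $\alpha>0$. There are finite waveforms, within the same amplitude and slew limits and independent of the couplings and of the network size, whose propagator $G$ satisfies*

$$
\|G^\dagger OG-e^{iV_{\rm on}t}Oe^{-iV_{\rm on}t}\|\le\alpha\,|S|\,\|O\|
$$

*for every $O$ supported on $S$.*

These results concern the closed system (1). For $\varepsilon=0$, a further term $H'$, such as a detuning or an anharmonicity, adds at most $4t\|H'\|_1|S|\|O\|$ to Eq. (2), in the local norm defined in Methods. Some restriction of this kind is to be expected, since an environment with its own dynamics limits decoupling at a finite pulse rate [15].

The constants are also conservative. The device of Ref. [1] has $g/2\pi=9.14$ MHz and a peak frequency shift of $360$ MHz, giving $g\tau\approx0.18$. It meets the hypothesis of (d) for one excitation and a $2\%$ gain error, but the constant $48$ makes the all-time bound uninformative there. The flip $p_1$ already lasts $2^{26}\tau$. Although its slew rate is bounded, $u$ is not band-limited.

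To conclude, a bounded longitudinal field can switch off resonant exchange couplings exactly, for all time, below a threshold independent of the size of the processor. It remains open whether the same is true on non-bipartite graphs, or on infinite lattices with a fixed gain error.

## METHODS

**Local norms.** Following Ref. [7], for $\kappa\ge0$ define

$$
\|\Phi\|_\kappa=\inf\ \max_x\sum_{S\ni x}e^{\kappa|S|}\|\Phi_S\| ,
$$

where the infimum is over decompositions $\Phi=\sum_S\Phi_S$ into terms supported on nonempty sets. Only overlapping terms contribute to a commutator, and $|S|e^{-\Delta|S|}\le1/(e\Delta)$. Hence, for $0<\Delta\le\kappa$,

$$
\|[\Phi,\Psi]\|_{\kappa-\Delta}\le\frac{4}{e\Delta}\|\Phi\|_\kappa\|\Psi\|_\kappa . \tag{6}
$$

For a unitary $U$, let $d_\kappa(U)$ be the infimum of $\int\|\Phi(s)\|_\kappa\,ds$ over time-dependent Hamiltonians $\Phi$ that generate $U$. This quantity is nondecreasing in $\kappa$ and subadditive under products. It is unchanged by inversion and by conjugation with a product of single-site unitaries. The estimates below are made on nearly optimal paths and then pass to the infimum.

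If $O$ is supported on $S$, then $\|[\Phi,O]\|\le2|S|\|O\|\|\Phi\|_0$. Therefore

$$
\|U^\dagger OU-O\|\le2|S|\,\|O\|\,d_0(U). \tag{7}
$$

Next, expand $E\Psi E^{-1}$ in nested commutators, and apply Eq. (6) with loss $\Delta/j$ to each of the $j$ commutators in the $j$th term. Since $j^j\le e^jj!$, that term has norm at most $[4d_\kappa(E)/\Delta]^j\|\Psi\|_\kappa$. If $d_\kappa(E)\le\Delta/8$, summing gives

$$
\|E\Psi E^{-1}-\Psi\|_{\kappa-\Delta}\le\frac{8d_\kappa(E)}{\Delta}\|\Psi\|_\kappa,\qquad
\|E\Psi E^{-1}\|_{\kappa-\Delta}\le2\|\Psi\|_\kappa . \tag{8}
$$

Finally, let $U(s)$ be a path from $1$ to $U$ with generator $\Phi(s)$. The path $EU(s)^{-1}E^{-1}U(s)$ starts at $1$ and has generator

$$
EU(s)^{-1}\,\big[E^{-1}\Phi(s)E-\Phi(s)\big]\,U(s)E^{-1}.
$$

Apply the first bound in Eq. (8) to the bracket and the second to the outer conjugation, each with loss $\Delta/2$. If $d_\kappa(E)+d_\kappa(U)\le\Delta/16$, we obtain

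$$
d_{\kappa-\Delta}(EU^{-1}E^{-1}U)\le\frac{32}{\Delta}\,d_\kappa(E)\,d_\kappa(U). \tag{9}
$$

**The error of a waveform.** For a waveform $w$ of area $\phi_w$, define

$$
\hat U_w=e^{i(1+\varepsilon)\phi_wN}U_w,\qquad \ell_\kappa(w)=d_\kappa(\hat U_w).
$$

The unitary $\hat U_w$ is generated by $V(\varphi)=\sum_S(e^{i\varphi}V_S+{\rm h.c.})$, where $\varphi$ is $1+\varepsilon$ times the running area. We have

$$
\|V(\varphi)\|_1\le J,\qquad \|V(\varphi)-V(\varphi')\|_1\le J|\varphi-\varphi'| .
$$

In particular, for $\kappa\le1$, $\ell_\kappa(w)$ is at most $J$ times the duration of $w$.

Concatenation gives $\hat U_{ww'}=R\,\hat U_{w'}R^{-1}\hat U_w$ with $R=e^{i(1+\varepsilon)\phi_wN}$, a product of single-site unitaries. Together with Eq. (3), this yields

$$
\ell_\kappa(ww')\le\ell_\kappa(w)+\ell_\kappa(w'),\qquad
\ell_\kappa(w')\le\ell_\kappa(w)+\ell_\kappa(ww'),\qquad
\ell_\kappa(w^*)=\ell_\kappa(w). \tag{10}
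$$

**Improving the flip.** We may assume $J>0$ and $|\varepsilon|\le1/4$. Put

$$
\eta_m=J\tau\theta_m,\qquad \zeta=\pi e|\varepsilon|\nu,\qquad \Delta_m=64\big(\eta_0\sqrt{\theta_m}+\zeta\big),
$$

and let $\kappa_0=1$ and $\kappa_{m+1}=\kappa_m-k_m\Delta_m$. We claim that, as long as $\kappa_m\ge0$,

$$
\ell_{\kappa_m}(p_m)\le\eta_m . \tag{11}
$$

For $m=0$ this is the duration bound. Assume it for $m$, and suppose that $\kappa_{m+1}\ge0$.

We first treat the doubling step. Since $E=e^{-i\pi\varepsilon N}\hat U_{p_m}$, we have $d_{\kappa_m}(E)\le\eta_m+\zeta$. By Eq. (10), $\ell_{\kappa_m}(L_0)\le2\eta_m$. The cycles have zero area, so $\hat U_{L_j}=U_{L_j}$. Because $3\eta_m+\zeta\le\Delta_m/16$, Eq. (9) applies repeatedly to Eq. (5) and gives

$$
\ell_{\kappa_m-j\Delta_m}(L_j)\le2\eta_m\,q_m^{\,j},\qquad q_m=\frac{32(\eta_m+\zeta)}{\Delta_m}\le\frac12,\qquad 0\le j\le k_m . \tag{12}
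$$

For $\varepsilon=0$, $q_m=\sqrt{\theta_m}/2$.

For the feedback step, let $A(t)$ and $B(t)$ be the propagators $\hat U$ over the last $\delta_m$ of the cycle, without and with the bump. Their generators differ by an operator $D(t)$ with $\|D(t)\|_1\le(1+|\varepsilon|)\pi J/r_m$. The path

$$
A(\delta_m)A(t)^{-1}B(t)A(\delta_m)^{-1}
$$

runs from $1$ to $B(\delta_m)A(\delta_m)^{-1}$. Its generator is $D(t)$ conjugated by $A(\delta_m)A(t)^{-1}$, a unitary with $d_1\le J\delta_m$. Apply Eq. (8) with loss $8J\delta_m$, noting that $1-8J\delta_m\ge\kappa_1\ge\kappa_{m+1}$. The concatenation rule then gives

$$
\ell_{\kappa_{m+1}}(L')\le2^{1-k_m}\eta_m+\frac{2\pi(1+|\varepsilon|)J\delta_m}{r_m}.
$$

Our choice of parameters gives $r_m2^{1-k_m}\eta_m=\eta_{m+1}/2$ and $J\delta_m=\eta_{m+1}/16$. Also $\pi(1+|\varepsilon|)/8<1/2$. Hence

$$
\ell_{\kappa_{m+1}}(p_{m+1})\le r_m\,\ell_{\kappa_{m+1}}(L')\le\eta_{m+1}, \tag{13}
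$$

which completes the induction.

**Bounding the intermediate times.** Fix $\kappa\in[0,\kappa_{m+1}]$ and write $\ell=\ell_\kappa$. Let $X(w)$ be the supremum of $\ell$ over initial segments of $w$. By Eq. (10), any final segment of $w$ has error at most $X(w)+\ell(w)$. So does any initial segment of $w^*$, since it is the mirror of a final segment of $w$.

It follows that $X(L_0)\le X(p_m)+2\eta_m$. Moreover, $L_{j+1}=L_j\,p_m^*\,W^*$, where $p_m$ is an initial segment and $W$ a final segment of $L_j$. Thus

$$
X(L_{j+1})\le X(L_j)+\eta_m+2\ell(L_j).
$$

Summing with Eq. (12) gives $X(L_{k_m})\le X(p_m)+(k_m+10)\eta_m$.

The bump affects only the last $\delta_m$, so $X(L')\le X(L_{k_m})+J\delta_m$. By Eq. (13), the completed copies of $L'$ contribute at most $\eta_{m+1}$. Therefore

$$
X(p_{m+1})\le X(p_m)+(k_m+10)\eta_m+\tfrac{17}{16}\eta_{m+1}.
$$

Starting from $X(p_0)\le\eta_0$ and using the sums in Extended Data Table 1, we find

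$$
X(p_{m+1})\le48\,J\tau\qquad\text{whenever }\kappa_{m+1}\ge0 . \tag{14}
$$

**Proof of Theorem 1.** The bump at level $m$ has height $\pi\theta_{m+1}^2/(8\tau)$ and maximal slope $2\pi^2\theta_{m+1}/\tau^2$. At any instant at most one bump from each level is present. Adding the contribution of $p_0$ gives $|u|<7/\tau$ and $|\dot u|<33/\tau^2<\Omega^2$. Every piece vanishes with its derivative at its ends, so $u$ is continuously differentiable. The duration $T_m$ of $p_m$ satisfies $T_{m+1}=2^{k_m+1}r_mT_m$, whence

$$
\log_2(T_m/\tau)=13(2^m-1+m).
$$

(a) For $\varepsilon=0$, the total loss of $\kappa$ is $64\eta_0\sum_mk_m\sqrt{\theta_m}<0.31$. Equation (14) therefore holds at every level, even with $\kappa=1/2$. Write $U=U_0\hat U$ and note that $U_0^\dagger OU_0$ is supported on $S$. Equation (7) then gives Eq. (2).

(b) The cycle $L_{k_m-1}$ is the first half of $L_{k_m}$ and is untouched by the bump. It is therefore an initial segment of $u$, of zero area and duration $t_m=2^{k_m}T_m$. We have

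$$
\log_2(t_m/\tau)=20\cdot2^m+13m-6\le27\cdot2^m .
$$

Equation (12), with $q_m=2^{-(2^m+1)/2}$, gives $2\ell_0(L_{k_m-1})\le J\tau\,2^{-3.5\cdot4^m}$. Since $3.5/27^2>1/210$, the claim follows from Eq. (7).

(c) Choose $m$ with $T_m\le t<T_{m+1}$. Then

$$
\sum_{j\le m}k_j=7(2^{m+1}+m)\le\tfrac{14}{13}\big[13+\log_2(t/\tau)\big].
$$

The gain error adds a loss $64\zeta\sum_{j\le m}k_j<0.6$. Hence $\kappa_{m+1}>0$, and Eq. (14) applies.

(d) Repeat the argument with the operator norm in place of $\|\cdot\|_\kappa$, taking $J=\|V\|$ and $\zeta=\pi|\varepsilon|\|N\|$. The bounds on $V(\varphi)$ still hold, because $dV(\varphi)/d\varphi=V(\varphi+\pi/2)$ is unitarily equivalent to $V$. Conjugation is now an isometry, and Eq. (9) becomes $d(EU^{-1}E^{-1}U)\le2d(E)d(U)$, with no loss. Thus $q_m\le2(J\tau+\zeta)\le1/2$ at every level. Equations (12)–(14) and $\|\hat U-1\|\le d(\hat U)$ give both claims. ∎

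To include an extra term $H'$ when $\varepsilon=0$, write the full propagator as $U(t)Y(t)$. The factor $Y$ is generated by $U^\dagger H'U$. Equations (8) and (14), with $\kappa=1/2$, give $d_0(Y)\le2t\|H'\|_1$. Equation (7) then yields the bound stated in the main text.

**Limits of the switch and proof of Theorem 2.** Up to a scalar, a doublet has the Hamiltonian $u(t)\sigma_z/2+\gamma\sigma_x$, where the gain has been absorbed in $u$.

Suppose first that $|u|\le\Omega$ and $\gamma\le\Omega$. At $t=1/\Omega$, the first-order transition amplitude has modulus at least $(\gamma/\Omega)\sin1$. The higher orders sum to at most $\sinh(\gamma/\Omega)-\gamma/\Omega$. The amplitude thus exceeds $0.66\,\gamma/\Omega$ for every waveform, so the order of Eq. (2) is optimal.

Now let $u$ have period $T$, and let $M(\gamma)\in SU(2)$ be the one-period propagator. Write the eigenvalues of $M(\gamma)$ and $M(0)$ as $e^{\pm ia}$ and $e^{\pm ib}$, with $a,b\in[0,\pi]$. Taking traces gives

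$$
\|M(\gamma)^j-M(0)^j\|\ge|\cos ja-\cos jb| .
$$

If $a\neq b$, the mean square of the right side over $j$ is at least $1$. The condition in Theorem 2 therefore forces ${\rm tr}\,M(\gamma)={\rm tr}\,M(0)$.

The Dyson series shows that ${\rm tr}\,M(\gamma)$ is entire in $\gamma$. Expanding instead in $u$, the Riemann–Lebesgue lemma and dominated convergence give ${\rm tr}\,M(\gamma)-2\cos\gamma T\to0$ as $\gamma\to+\infty$. The trace is therefore not constant, and its level sets have no finite accumulation point. ∎

**Switching a subset and proof of Theorem 3.** Build $p_{m+1}$ as before, but send the bumps of the last level only to the qubits in $F$. Each term of $V$ is still shifted in phase by at most $\pi/r_m$, so the proof of Eq. (13) is unchanged. The resulting propagator is $Z_FE_F$, where

$$
Z_F=\exp\Big(i\pi\sum_{x\in F}N_x\Big),\qquad d_{1/2}(E_F)\le\eta_{m+1}.
$$

Put $\tilde V=Z_FVZ_F$, so that $V+\tilde V=2V_{\rm on}$. Let one round consist of this flip, a wait $s=t/(2Q)$, the flip again, and a second wait $s$. Its propagator is $e^{-2iV_{\rm on}s}\,Y$, with

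$$
Y=K(s)\,\big(e^{i\tilde Vs}Z_FE_FZ_Fe^{-i\tilde Vs}\big)E_F,\qquad K(s)=e^{2iV_{\rm on}s}e^{-iVs}e^{-i\tilde Vs}.
$$

The generator of $K(s)$ is

$$
e^{2iV_{\rm on}s}\big(e^{-iVs}\tilde Ve^{iVs}-\tilde V\big)e^{-2iV_{\rm on}s}.
$$

Using Eq. (8) with losses of $1/4$ gives $d_{1/2}(K)\le32J^2s^2$, and then $d_{1/4}(Y)\le32J^2s^2+3\eta_{m+1}$.

After $Q$ rounds, $G=Y'e^{-iV_{\rm on}t}$. Here $Y'$ is a product of $Q$ conjugates of $Y$ by unitaries with $d_1\le Jt\le1/32$. One more use of Eq. (8) gives

$$
d_0(Y')\le\frac{16J^2t^2}{Q}+6Q\,\eta_{m+1}\le\frac1{64Q}+6\cdot10^{-4}\,Q\,\theta_{m+1}.
$$

Choose $Q$ and then $m$ so that this is below $\alpha/2$, and apply Eq. (7). ∎

## Extended Data

**Table 1. Parameters of the construction.** The last column bounds the sum over all $m\ge0$. Decimal entries are rounded up.

| $m$ | 0 | 1 | 2 | 3 | 4 | sum |
|---|---|---|---|---|---|---|
| $\theta_m$ | 1 | $2^{-1}$ | $2^{-3}$ | $2^{-7}$ | $2^{-15}$ | $<1.64$ |
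| $k_m$ | 14 | 21 | 35 | 63 | 119 | |
| $k_m\theta_m$ | 14 | 10.5 | 4.375 | 0.493 | 0.004 | $<29.4$ |
| $k_m\sqrt{\theta_m}$ | 14 | 14.85 | 12.38 | 5.57 | 0.66 | $<47.5$ |
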